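\documentclass[10pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Head}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{Tight Bounds for Solving and Approximating\\ Multidimensional Mean-Payoff Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a multidimensional mean-payoff game, player~1 tries to keep $k$ long-run averages non-negative at the same time. Chatterjee and Velner solved these games in time $(knW)^{O(k^2)}$, where $n$ is the number of vertices and $W$ bounds the weights. This is polynomial when both $k$ and $W$ are fixed. We determine the complexity as a function of the number $m$ of edges, of $k$, of $W$, and of a tolerance $\eps W$ in the threshold; the case $\eps=0$ is the exact problem. Our results are as follows.
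(1)~We give an algorithm with running time $2^{O(\Psi)}\cdot\poly$, for an explicit function $\Psi(m,k,W,\eps)$. For constant $\eps>0$ and arbitrary weights, it is polynomial for $O(\log m)$ dimensions and quasi-polynomial for any number of dimensions.
(2)~Under the exponential time hypothesis, the exponent $\Psi$ is optimal up to a constant factor for all $m,k,W$ and all $\eps$ below an absolute constant. In particular, the exact problem has complexity $2^{\Theta(\min\{m,\,k^2\log(mW)\})}$, also when $k$ grows with $m$.
(3)~For fixed $k$ we obtain the dependence $\eps^{-(k-1)}$ on the tolerance, and the exponent $k-1$ is optimal under the strong exponential time hypothesis.
\end{abstract}

\section{Introduction}

We extend the hyperplane separation algorithm of Chatterjee and Velner~\cite{CV} to arbitrary dimensions, weights and tolerances, and we prove a matching lower bound. We begin with the problem and with what is known about it.

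\Head{Multidimensional mean-payoff games.}
Two players move a token forever on a graph with $n$ vertices and $m$ edges. Each edge carries a vector of $k$ integer weights of absolute value at most $W$. Player~1 wins for the threshold $t$ if the long-run average is at least $t$ in every dimension, and $\Win(t)$ is the set of vertices from which she can ensure this. Such games model the synthesis of a controller that has to meet several quantitative requirements at once.

\Head{Exact and approximate thresholds.}
The \emph{$\eps$-gap problem}, for $\eps\in[0,1]$, is to compute a set $X$ with
\[
\Win(0)\ \subseteq\ X\ \subseteq\ \Win(-\eps W).
\]
For $\eps=0$ this asks for the winning region. For $\eps>0$, every vertex outside $X$ is losing, and from every vertex in $X$ player~1 can meet all requirements up to an error of $\eps W$.

\Head{Previous results and open questions.}
\begin{enumerate}
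\item \emph{(One dimension).} Memoryless strategies suffice~\cite{EM}, and the game can be solved in time $O(nmW)$~\cite{BCDGR}. A polynomial algorithm was found in 2026 by OpenAI; see Comin~\cite{Comin} for an account and explicit bounds.
\item \emph{(Arbitrary dimension).} The problem is coNP-complete, and it can be solved in time $2^m\cdot\poly$ by enumerating the memoryless strategies of player~2~\cite{VCDHRR}.
\item \emph{(Fixed dimension).} Chatterjee and Velner~\cite[Theorem~1]{CV} compute $\Win(0)$ in time
\begin{equation}\label{eq:cv}
O\big(n^2\cdot m\cdot k\cdot W\cdot(knW)^{k^2+2k+1}\big).
\end{equation}
Later work treats Pareto curves~\cite{BR} and multidimensional energy games~\cite{JLS,CJLS}. As evidence against fixed parameter tractability in $k$, the paper~\cite{CV} gives a reduction from parity games, but those have since turned out to be fixed parameter tractable~\cite{CJKLS}.
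\end{enumerate}
This leaves two questions. (A)~Can the restrictions on $k$ and $W$ be lifted when the threshold is allowed a small error, or when the instance is not close to the threshold? (B)~What is the right exponent, with or without error, when $k$ and $W$ are arbitrary functions of the size of the graph?

\Head{Our contributions.}
Logarithms are binary, and $k\ge2$ throughout. For $j\geq1$ let
\[
\rho(j)=2^{-j/k}\sqrt{\frac{\log(2+k/j)\cdot\log(2+m/j)}{j}}\,.
\]
Define $\Psi=\Psi(m,k,W,\eps)$ as the least positive integer $j$ such that
\begin{equation}\label{eq:psi}
j\ge m\qquad\text{or}\qquad j\ge k^2\log(2mW)\qquad\text{or}\qquad\rho(j)\le\eps .
\end{equation}
Substitution into~\eqref{eq:psi} gives the following special cases.
\begin{center}
\begin{tabular}{l|l}
Range of the parameters & $\Psi$, up to a constant factor\\ \hline
$\eps=0$ & $\min\{m,\ k^2\log(mW)\}$\\
$0<\eps\le\min\{1/k,\,1/\log m\}$ & $\min\{m,\ k^2\log(mW),\ k\log(1/\eps)\}$\\
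$\eps^{-2}\log k\log m\le\min\{k,m\}^{0.9}$ & $\eps^{-2}\log k\log m$\\
$\eps>0$ constant and $\log m\le k\le m$ & $\log m\cdot\log(2k/\log m)$
\end{tabular}
\end{center}
\begin{enumerate}
\item \emph{(Algorithm).} The $\eps$-gap problem can be solved in time $2^{O(\Psi)}\cdot\poly$ (Section~2: Theorem~\ref{thm:upper}). We always have $\Psi=O(\eps^{-2}\log k\log m)$, whatever the weights. A vertex whose value is at distance $\gamma W$ from the threshold is decided \emph{exactly} within the bound for $\eps=\gamma$, and $\gamma$ need not be known (Corollary~\ref{cor:margin}). This answers~(A).
\item \emph{(Matching lower bound).} For all $m,k,W$ and all $\eps$ below an absolute constant, satisfiability of formulas of length $\Omega(\Psi)$ reduces to the $\eps$-gap problem (Section~3: Theorem~\ref{thm:lower}). So under the exponential time hypothesis (ETH) the complexity is $2^{\Theta(\Psi)}$, up to polynomial factors, which answers~(B). For example, for a small constant $\eps$ the problem is polynomial precisely when $k=O(\log m)$. For $\eps=0$ and $W=1$, time $2^{\Omega(m)}$ is needed already with $\sqrt{m/\log m}$ dimensions.
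\item \emph{(Fixed dimension).} The gap problem can be solved in time $(17/\eps)^{k-1}\cdot\poly$ (Theorem~\ref{thm:fixed}), and the exponent $k-1$ is optimal under the strong exponential time hypothesis (SETH; Theorem~\ref{thm:seth}). As a by-product, \eqref{eq:cv} improves to $O(n^2m(knW)^{k^2})$.
\end{enumerate}

\Head{Related techniques.}
The reduction to one-dimensional games is due to~\cite{CV}, and the strategy behind it is a form of Blackwell approachability~\cite{Blackwell}. Sparsification by sampling goes back to Maurey and is a standard source of quasi-polynomial approximation schemes~\cite{Althofer,LMM,BCCF}. The square root in $\rho$ is the estimate of Carl and Pajor~\cite{CP} for entropy numbers of operators from $\ell_1^k$ to $\ell_\infty^m$; we prove the algorithmic version that we need. Quasi-polynomial lower bounds are known for other approximation problems. For free games see~\cite{AIM}, and Golowich~\cite{Golowich}, who obtains the exponent $(\eps^{-2}\log N)^{1-c}$ on instances of size $N$. Our reduction uses no PCP theorem and loses only a constant factor in the exponent. It uses the tent map (as in~\cite{Telgarsky}), a random access code in the sense of~\cite{ANTV}, and geometrically decreasing subset sums in the style of H{\aa}stad~\cite{Hastad} and of Goldmann's example (see~\cite{Radzik}).

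\section{Algorithms for Multidimensional Mean-Payoff Games}

This section proves the upper bounds. We first fix the notation and state the results that we use from the literature.

\Head{Games and strategies.}
A \emph{game graph} $G$ is a finite directed graph $(V,E)$ without sinks, in which every vertex belongs to player~1 or to player~2. The owner of the current vertex chooses the next edge. A \emph{strategy} makes this choice as a function of the history, and it is \emph{memoryless} if it looks only at the current vertex. The weight function is $w:E\to\Z^k$, with entries in $[-W,W]$, and $w(\pi)$ is the total weight of a finite path $\pi$. A vertex lies in $\Win(t)$ if player~1 has a strategy such that, in every play from that vertex and in every dimension, the lower limit of the average weight is at least $t$.

\Head{Notations.}
We write $[r]=\{1,\dots,r\}$ and $\Delta_k=\{\lambda\in\R^k:\lambda\ge0,\ \sum_i\lambda_i=1\}$. For $\lambda\in\Delta_k$, the one-dimensional weight function $w\cdot\lambda$ maps $e$ to $w(e)\cdot\lambda$. The symbol $\poly$ stands for a fixed polynomial in $m$, $k$, $\log(2W)$ and the encoding length of $\eps$. Since $\sqrt j\,\rho(j)$ is decreasing,
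\begin{equation}\label{eq:reg}
\rho(Cj)\le\rho(j)/\sqrt C\qquad(C\ge1).
\end{equation}

\Head{Known results.}
\begin{itemize}
\item[(F1)] In a one-dimensional game with real weights, $V$ splits into winning regions $Y_1$ and $Y_2$. Player~1 has a memoryless strategy that keeps plays from $Y_1$ in $Y_1$ and makes every cycle there non-negative. Player~2 has one that keeps plays from $Y_2$ in $Y_2$ and makes every cycle there negative~\cite{EM}. For integer weights bounded by $U$, the regions can be computed in time $O(nmU)$~\cite{BCDGR}.
\item[(F2)] The regions in (F1) can also be computed in time polynomial in $m$ and $\log U$~\cite[Theorem~1]{Comin}. We use this only for the second bound of Theorem~\ref{thm:fixed}(1).
\item[(F3)] In $k$ dimensions, player~2 has a memoryless winning strategy from every vertex outside $\Win(0)$, and games in which he has no choices are solvable in polynomial time~\cite{VCDHRR}. Hence $\Win(0)$ can be computed in time $2^m\cdot\poly$.
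\end{itemize}

\subsection{Hyperplane separation over a net}

The first lemma is the separation principle of~\cite{CV}. We need it for real weights and $\lambda\in\Delta_k$, so we include the short proof.

\begin{lem}\label{lem:sep}
Consider a game with weights $w:E\to\R^k$. Suppose that for every $\lambda\in\Delta_k$ player~1 has a memoryless strategy $\tau_\lambda$ under which every cycle $C$ satisfies $w(C)\cdot\lambda\ge0$. Then $\Win(0)=V$.
\end{lem}
\begin{proof}
Let $U$ bound the entries of $w$. A path $\pi$ that follows $\tau_\lambda$ consists of cycles and at most $n$ other edges, so $w(\pi)\cdot\lambda\ge-nU$. Player~1 plays in phases, where phase $i$ has $i$ steps. Let $d_i$ be the coordinatewise positive part of minus the total weight after $i$ phases. In phase $i$ she follows $\tau_\lambda$ for a $\lambda$ with $d_{i-1}=\|d_{i-1}\|_1\lambda$. If $x$ is the weight of this phase, then $0\le d_i\le(d_{i-1}-x)^+$, and hence
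\[
\|d_i\|_2^2\le\|d_{i-1}-x\|_2^2\le\|d_{i-1}\|_2^2+2nU\|d_{i-1}\|_1+kU^2i^2 .
\]
Since $\|d_{i-1}\|_1\le kUi^2$, we get $\|d_i\|_2=O(i^{3/2})$, with a constant that depends on the game. During phase $i+1$ the total weight is thus at least $-O(i^{3/2})$ in each dimension, while at least $i^2/2$ steps have been played.
\end{proof}

\Head{Nets.}
A finite set $\Lambda$ of rational points of $\Delta_k$ is an \emph{$\eta$-net} if for every $\lambda\in\Delta_k$ some $\mu\in\Lambda$ satisfies $|w(e)\cdot(\lambda-\mu)|\le\eta W$ for all $e\in E$. The point $\mu$ need not be close to $\lambda$; it only has to induce nearly the same weights.

\begin{lem}\label{lem:solve}
Let $t\in[-W,W]$ and $\eps\in(0,1]$ be rational, and let $\Lambda$ be an $(\eps/2)$-net. By solving at most $(n+1)|\Lambda|$ one-dimensional games on subgraphs of $G$, with integer weights of absolute value $O(1/\eps)$, we can compute a set $X$ with $\Win(t)\subseteq X\subseteq\Win(t-\eps W)$. If $t=0$ and
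\[
\eps<\eps^*:=\frac1{(k+1)!\,(nW)^k},
\]
then $X=\Win(0)$.
\end{lem}
\begin{proof}
For $\mu\in\Lambda$ let $\widehat w_\mu(e)=\lceil2(w(e)\cdot\mu-t)/(\eps W)\rceil$. Start with $X=V$. As long as some $\mu\in\Lambda$ gives player~2 a non-empty region $Y_2$ in the game on $X$ with weights $\widehat w_\mu$, remove $Y_2$ from $X$. By (F1) and induction, $X$ always induces a game graph, and no edge of player~2 leaves $X$. There are at most $n$ removals.

\emph{(Removed vertices).} In each removed set let player~2 use his strategy from (F1). Player~1 can leave a removed set only for one that was removed earlier. So a play from $V\setminus X$ eventually stays in one removed set, with associated point $\mu$. All cycles that it traverses there are negative for $\widehat w_\mu$, and so have mean less than $t$ for $w\cdot\mu$. The upper limit of the averages of $w\cdot\mu$ is therefore less than $t$, and player~1 loses for the threshold $t$. Thus $\Win(t)\subseteq X$.

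\emph{(Remaining vertices).} Given $\lambda\in\Delta_k$, take the corresponding $\mu\in\Lambda$ and the strategy $\tau_\lambda$ of player~1 for $\widehat w_\mu$ on the final set $X$. Its cycles have mean at least $t-\eps W/2$ for $w\cdot\mu$, and hence at least $t-\eps W$ for $w\cdot\lambda$. Apply Lemma~\ref{lem:sep} on $X$ after subtracting $t-\eps W$ from all weights. This gives $X\subseteq\Win(t-\eps W)$.

\emph{(Exactness).} Let $t=0$ and $\eps<\eps^*$. By Lemma~\ref{lem:sep} it suffices to show that, on $X$, player~2 has an empty region for every $w\cdot\lambda$. Suppose not, and let $\mathcal C$ be the set of simple cycles in such a region that are consistent with his strategy $\sigma$. Consider the linear program
\[
\text{maximize }\delta\quad\text{subject to}\quad\lambda\in\Delta_k,\qquad w(C)\cdot\lambda+\delta\le0\quad(C\in\mathcal C).
\]
Its optimum is positive. It is attained at the solution of $k+1$ independent tight constraints, one of which is $\sum_i\lambda_i=1$. Each non-zero term in the determinant of this system has one factor from that row and another from the column of $\delta$, both equal to~1. Its other $k-1$ factors are at most $nW$ in absolute value. By Cramer's rule, $\delta\ge1/((k+1)!\,(nW)^{k-1})$. So for the optimal $\lambda$, every cycle in $\mathcal C$ has mean at most $-\delta/n\le-\eps^*W<-\eps W$. Playing $\sigma$ against $\tau_\lambda$ produces a cycle of $\mathcal C$ with mean at least $-\eps W$, a contradiction.
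\end{proof}

For small $k$ the uniform grid is a good net.

\begin{thm}\label{thm:fixed}
(1)~For $\eps>0$, the $\eps$-gap problem can be solved with $O(n^2mk(17/\eps)^k)$ arithmetic operations, and also in time $(17/\eps)^{k-1}\cdot\poly$.
(2)~The set $\Win(0)$ can be computed with $O(n^2m(knW)^{k^2})$ arithmetic operations.
\end{thm}
\begin{proof}
Let $s=\lceil2k/\eps\rceil$. Every point of $\Delta_k$ is within $\ell_1$-distance $k/s$ of $\Delta_k\cap\frac1s\Z^k$, so this grid is an $(\eps/2)$-net. Its size is
\[
\binom{s+k-1}{k-1}\le\Big(e\Big(1+\frac s{k-1}\Big)\Big)^{k-1}\le(17/\eps)^{k-1}.
\]
Lemma~\ref{lem:solve}, with (F1) or with (F2), gives~(1). For~(2), take $\eps=\eps^*/2$ and note that $k\,(34\,(k+1)!)^k=O(k^{k^2})$.
\end{proof}

\subsection{Small nets in arbitrary dimension}

We now show that $2^{O(j)}\cdot\poly$ points achieve accuracy $O(\rho(j))$. Random rounding of $\lambda$ is accurate on most edges, and the remaining edges are few enough to be listed.

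\begin{lem}\label{lem:net}
For every integer $j\ge1$, a $12\rho(j)$-net can be computed deterministically in time $2^{O(j)}\cdot\poly$.
\end{lem}
\begin{proof}
Let $K=\log(2+k/j)$ and $L=\log(2+m/j)$, and let $A\in[-1,1]^{m\times k}$ have the rows $w(e)/W$. We use the following count. If $N\ge1$, $M=\log(2+N/j)$ and $r=\lceil j/M\rceil$, then
\begin{equation}\label{eq:count}
\binom{2N+r}{r}\le\big(e(1+2MN/j)\big)^{j/M+1}=2^{O(j+M)}\le2^{O(j)}(2N)^{O(1)}.
\end{equation}

\emph{(Candidates).} Put $s=\lceil j/K\rceil$ if $j\le k$, and $s=k\cdot4^{\lceil j/k\rceil}$ if $j>k$. Let $\sigma=\sqrt{\min\{s,k\}}/s$. In the first case $\sigma\le\sqrt{K/j}$. In the second case $\sigma\le4^{-j/k}/\sqrt k\le2^{-j/k}/\sqrt j$. In both cases $\sigma\sqrt L\le2\rho(j)$. Fix a rational $\eta$ between $2\sigma\sqrt L$ and $3\sigma\sqrt L$. A \emph{candidate} is a vector
\[
A\lambda'+\eta z\qquad\text{with}\quad\lambda'\in\Delta_k\cap\tfrac1s\Z^k,\quad z\in\Z^m,\quad\|z\|_1\le j/L.
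\]
There are at most $\binom{k+s}{s}$ choices of $\lambda'$. This is $2^{O(j)}k^{O(1)}$ by~\eqref{eq:count} if $j\le k$, and at most $(e(1+s/k))^k=2^{O(j)}$ if $j>k$. By~\eqref{eq:count} with $N=m$, there are $2^{O(j)}(2m)^{O(1)}$ choices of $z$.

\emph{(Every $A\lambda$ is within $\eta$ of a candidate).} Write $s\lambda=\lfloor s\lambda\rfloor+f$. Then $s'=\sum_if_i$ is an integer and $s'\le\min\{s,k\}$. Draw $s'$ independent indices from the distribution $f/s'$, add their unit vectors to $\lfloor s\lambda\rfloor$, and divide by $s$. This gives a random grid point $\lambda'$ with mean $\lambda$. Let $\xi=A(\lambda-\lambda')$. By Hoeffding's inequality, for each edge $e$ and integer $i\ge1$,
\[
\Pr[\,|\xi_e|\ge i\eta\,]\le2\exp\big(-i^2\eta^2/(2\sigma^2)\big)\le2\exp(-2iL).
\]
Let $z$ be $\xi/\eta$ rounded towards zero. Summing over $i$ and over the edges, and using $m\le j2^L$ and $L\ge1$, we get
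\[
\Ex\|z\|_1\le3m\exp(-2L)\le3j\,2^L\exp(-2L)\le j/L.
\]
So for some outcome $A\lambda'+\eta z$ is a candidate, and it is within $\eta$ of $A\lambda$ in the maximum norm.

\emph{(The net).} For each candidate $y$, use linear programming to find a point $\mu\in\Delta_k$ with $\|A\mu-y\|_\infty\le\eta$, if there is one. These points form a $2\eta$-net, and $2\eta\le12\rho(j)$.
\end{proof}

\Head{Algorithm.}
For each $j$ fix a rational $\eps_j$ between $24\rho(j)$ and $48\rho(j)$. We run three procedures in parallel and return the first answer: the enumeration of (F3); the algorithm of Theorem~\ref{thm:fixed}(2); and, if $\eps>0$, Lemma~\ref{lem:solve} with $t=0$, tolerance $\eps_j$ and the net of Lemma~\ref{lem:net}, where $j$ is least with $\eps_j\le\eps$. Each of them solves the $\eps$-gap problem.

\Head{Complexity.}
If $\Psi\ge m$, the first procedure takes time $2^{\Psi}\cdot\poly$. If $m>\Psi\ge k^2\log(2mW)$, then $k,n\le m$, so $(knW)^{k^2}\le2^{2\Psi}$ and the second procedure takes time $2^{2\Psi}\cdot\poly$. Otherwise $\rho(\Psi)\le\eps$, and~\eqref{eq:reg} shows that the third procedure uses some $j\le48^2\Psi$. Since $1/\eps_j\le2^j\sqrt j$, it takes time $2^{O(j)}\cdot\poly$ by (F1). This proves the main upper bound.

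\begin{thm}\label{thm:upper}
For all $m,k,W$ and all rational $\eps\in[0,1]$, the $\eps$-gap problem can be solved deterministically in time $2^{O(\Psi(m,k,W,\eps))}\cdot\poly$.
\end{thm}

\begin{cor}\label{cor:margin}
There is an algorithm that, given a game and a vertex $v$, always decides correctly whether $v\in\Win(0)$. For every $\gamma\in[0,1]$ such that $v\in\Win(\gamma W)$ or $v\notin\Win(-\gamma W)$, it runs in time $2^{O(\Psi(m,k,W,\gamma))}\cdot\poly$.
\end{cor}
\begin{proof}
Replace the third procedure by a loop over all $j$ with $\eps_j\le1$. Round $j$ applies Lemma~\ref{lem:solve} with tolerance $\eps_j$, once for $t=0$ and once for $t=\eps_jW$. If $v$ is outside the first set, then $v\notin\Win(0)$. If $v$ is in the second set, then $v\in\Win(0)$. One of the two happens as soon as $\eps_j\le\gamma$, and the analysis of the running time is unchanged.
\end{proof}

\section{Matching Lower Bounds}

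In this section we reduce satisfiability to the gap problem. The \emph{length} $|\varphi|$ of a CNF formula is its number of literal occurrences. We assume that $\varphi$ has at least one clause and no empty clause, and we identify true with $+1$ and false with $-1$. By the sparsification lemma, ETH implies that satisfiability needs time $2^{\delta|\varphi|}$ for some $\delta>0$~\cite{IP,IPZ}. SETH implies that for no $\delta>0$ can formulas with $j$ variables be decided in time $2^{(1-\delta)j}|\varphi|^{O(1)}$.

\Head{Key obstacles and overview of the solution.}
We make the normal vector $\lambda$ of player~2 represent a truth assignment, which the game reads and checks. There are three obstacles.
(a)~Player~2 is not obliged to use a valid encoding. We read a variable and its negation by dual subgames, so that every $\lambda$ defines a consistent assignment (Section~3.1).
(b)~For small $\eps$, each coordinate of $\lambda$ must store many bits, although the weights may be as small as $W=1$. We store the necessary place values in further coordinates of $\lambda$ (Section~3.2).
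(c)~For large $\eps$, we must store about $\eps^{-2}\log k\log m$ bits, each of which can be read with error tolerance $\eps$. We combine a random access code with an error-correcting code (Section~3.3).

\subsection{From circuits to games}

\Head{Circuits.}
A \emph{circuit} in dimension $k$ is an acyclic multigraph with a unique sink $o$. Each arc $a$ carries a sign $\sigma_a\in\{\pm1\}$ and a vector $\ell_a\in\Z^k$. Each node $v$ computes a function on $\Delta_k$, given by $f_o=0$ and
\[
f_v(\lambda)=\max_{a=(v,v')}\big(\sigma_af_{v'}(\lambda)+\ell_a\cdot\lambda\big).
\]
The \emph{size} $S$ is the number of arcs, the \emph{depth} $D$ is the length of a longest path, and the \emph{height} $U$ is a positive integer that bounds the absolute values of the entries of all $\ell_a$. Some nodes $v_1,\dots,v_j$ are the \emph{outputs}. The circuit \emph{encodes} $x\in\{\pm1\}^j$ with \emph{slack} $\gamma>0$ if some $\lambda\in\Delta_k$ satisfies $x_if_{v_i}(\lambda)\ge\gamma U$ for all $i$.

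The substitution $z_i=\lambda_{2i-1}-\lambda_{2i}$ maps $\Delta_{2d}$ onto the unit $\ell_1$-ball of $\R^d$. So a circuit whose argument $z$ ranges over this ball is a circuit in dimension $2d$, with the same size, depth and height.

\begin{lem}\label{lem:game}
Let $W\ge1$, let a circuit in dimension $k$ with $j$ outputs be given, and let $\varphi$ be a CNF formula over $x_1,\dots,x_j$. We can construct a $k$-dimensional game with weights in $[-W,W]$ and at most $(2+U/W)(2S+2|\varphi|)$ edges, in time polynomial in its size and in $\log U$, such that:
\begin{enumerate}
\item if $\varphi$ is unsatisfiable, then $\Win(0)=V$;
\item if the circuit encodes a satisfying assignment with slack $\gamma$, then $\Win(t)=\emptyset$ for all $t>-\gamma W/(2D+4)$.
\end{enumerate}
\end{lem}
\begin{proof}
Each node $v\ne o$ gives a vertex $v^+$ of player~1 and a vertex $v^-$ of player~2. Both $o^+$ and $o^-$ denote a single \emph{root}, owned by player~1. An arc $a=(v,u)$ gives an edge from $v^+$ to $u^{\sigma_a}$ of weight $\ell_a$, and an edge from $v^-$ to $u^{-\sigma_a}$ of weight $-\ell_a$. The root has an edge to one vertex for each clause, owned by player~2. That vertex has an edge to $v_i^-$ for each literal $x_i$ of the clause, and to $v_i^+$ for each literal $\neg x_i$. The edges out of the root and the clause vertices have weight zero.

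A \emph{round} is a path from the root to its next visit. It has at most $D+2$ edges, and every simple cycle is a round. Fix $\lambda$, and let player~1 maximize and player~2 minimize the weight of a round for $w\cdot\lambda$. By backward induction, the value of $v^{\pm}$ is $\pm f_v(\lambda)$, and both players have memoryless optimal strategies. Let $F(\lambda)$ be the value of a whole round. If $F(\lambda)<0$, then setting $x_i$ true exactly when $f_{v_i}(\lambda)>0$ satisfies every clause. If $\lambda$ encodes a satisfying assignment with slack $\gamma$, then $F(\lambda)\le-\gamma U$.

Now let $Q=\lceil U/W\rceil+1$ and $M=\lfloor QW/U\rfloor\ge QW/(2U)$. Multiply all weights by $M$. Then replace each edge by a path of $Q$ edges with integer weights in $[-W,W]^k$ and the same total weight. As $Q\ge2$, no parallel edges remain.

If $\varphi$ is unsatisfiable, then $F\ge0$ on $\Delta_k$, and Lemma~\ref{lem:sep} gives~(1). In case~(2), player~2 makes every round have weight at most $-M\gamma U\le-\gamma QW/2$ for $w\cdot\lambda$. A round has at most $Q(D+2)$ steps. So the upper limit of the averages of $w\cdot\lambda$ is at most $-\gamma W/(2D+4)$, which gives~(2).
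\end{proof}

\subsection{Circuits for high precision}

\Head{Reading digits.}
Given linear forms $g,s_1,\dots,s_B$ with integer coefficients, define
\[
g_1=g,\qquad g_{b+1}=|g_b|-s_b=\max\{g_b-s_b,\ -g_b-s_b\}.
\]
The functions $g_1,\dots,g_B$ are the outputs of a circuit of size less than $2B$ and depth $B$. We call it the \emph{tent circuit} of $g$ with \emph{scales} $s_1,\dots,s_B$.

\begin{lem}\label{lem:tent}
Suppose that the scales take positive values with $s_b\ge2s_{b+1}$. For every $x\in\{\pm1\}^B$ there is $Y\in[-2s_1,2s_1]$ such that $g=Y$ implies $x_bg_b\ge s_B$ for all $b$.
\end{lem}
\begin{proof}
Set $Y_B=x_Bs_B$ and $Y_b=x_b(Y_{b+1}+s_b)$ for $b<B$. We claim that $s_B\le x_bY_b\le2s_b-s_B$. This holds for $b=B$. If it holds for $b+1$, then $|Y_{b+1}|\le s_b-s_B$, so it holds for $b$. In particular $|Y_b|-s_b=Y_{b+1}$. Hence $Y=Y_1$ gives $g_b=Y_b$ for all $b$.
\end{proof}

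\Head{Example.}
Take $B=3$ and scales $4,2,1$. The values $g=1,3,5,7$ give $(g_2,g_3)=(-3,1)$, $(-1,-1)$, $(1,-1)$, $(3,1)$. Together with their negatives, they produce all eight sign patterns of $(g_1,g_2,g_3)$.

\smallskip
If large weights are available, the scales can be constants.

\begin{lem}\label{lem:simple}
For $k\ge2$ and $B\ge1$ there is an explicit circuit in dimension $k$ with $(k-1)B$ outputs, size at most $2(k-1)B$, depth $B$ and height $U=2k2^B$ that encodes every string with slack $1/U$.
\end{lem}
\begin{proof}
For each $i<k$ take the tent circuit of $2^B(2k\lambda_i-\sum_l\lambda_l)$ with scales $s_b=2^{B-b}\sum_l\lambda_l=2^{B-b}$. As $\lambda_i$ ranges over $[0,1/k]$, this form ranges over $[-2s_1,2s_1]$. Choose $\lambda_1,\dots,\lambda_{k-1}$ by Lemma~\ref{lem:tent}, and put the remaining mass on $\lambda_k$.
\end{proof}

\begin{thm}\label{thm:seth}
Assume SETH, and fix $k\ge2$ and $0<\delta<k-1$. Then the $\eps$-gap problem in dimension $k$ cannot be solved in time $(1/\eps)^{k-1-\delta}(m\log 2W)^{O(1)}$.
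\end{thm}
\begin{proof}
For a formula $\varphi$ with $j$ variables, apply Lemmas~\ref{lem:simple} and~\ref{lem:game} with $B=\lceil j/(k-1)\rceil$ and $W=U$. The game has $O(j+|\varphi|)$ edges, and its gap problem for $\eps=1/(U(2B+5))$ decides $\varphi$. Since $1/\eps=O(j2^{j/(k-1)})$, the running time would be $2^{(1-\delta/(k-1))j}|\varphi|^{O(1)}$.
\end{proof}

For small weights we take the scales from $h$ auxiliary coordinates. The next lemma obtains $\Omega(h\log(2hU))$ scales from them. The factor $\log h$ is needed for a tight bound when $W$ is small and $k^2$ is close to $m$.

\begin{lem}\label{lem:scales}
Let $p_0,q_0\ge0$ and $1\le B\le2^{p_0}(p_0+q_0+1)/4$ be integers. In time polynomial in $B,p_0,q_0$ we can compute $h\le2^{p_0}$, $U\le2^{q_0}$ and $a_1,\dots,a_B\in\{-U,\dots,U\}^h$ with the following property. For some $y\in\R^h$ with $\|y\|_1=1$, the numbers $s_b=a_b\cdot y$ satisfy $s_b\ge2s_{b+1}$ and $s_B\ge2^{-O(B)}U$.
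\end{lem}
\begin{proof}
Let $N(p,q)=2^p(p+q+1)/4$. Decreasing $p$ or $q$ by one, while keeping it non-negative, divides $N$ by at most~4. Also $N(0,0)<1$. So we can find $p\le p_0$ and $q\le q_0$ with $B\le N(p,q)<4B$. Put $h=2^p$, $U=2^q$ and $\Gamma=4\cdot3^pU$.

Identify $\R^h$ with the functions of $\xi\in\{0,1\}^p$. The monomials $\xi^T=\prod_{l\in T}\xi_l$, for $T\subseteq[p]$, form a basis. Define $y^0\in\R^h$ by
\[
\xi^T\cdot y^0=\Gamma^{\nu(T)},\qquad\text{where }\nu(T)=\sum_{l\in T}2^{l-1}.
\]
The indicator function of a point is a signed sum of at most $h$ monomials, so $\|y^0\|_1\le h^2\Gamma^{h-1}$.

For each $T$ and each integer $i$ with $0\le2i\le|T|+q$, choose $T'\subseteq T$ and $0\le q'\le q$ with $|T'|+q'=2i$. Let
\[
a_{T,i}=2^{q'}\prod_{l\in T'}(2\xi_l-1)\prod_{l\in T\setminus T'}\xi_l .
\]
This function takes values in $\{0,\pm2^{q'}\}$. Its coefficient at $\xi^T$ is $4^i$. Its other monomials belong to proper subsets of $T$, and the absolute values of their coefficients sum to at most $3^pU=\Gamma/4$. Therefore
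\[
\tfrac34\cdot4^i\,\Gamma^{\nu(T)}\ \le\ a_{T,i}\cdot y^0\ \le\ \tfrac54\cdot4^i\,\Gamma^{\nu(T)} .
\]
Since $4^i\le2^pU\le\Gamma/4$, any two of the numbers $4^i\Gamma^{\nu(T)}$ differ by a factor of at least~4. So any two of the numbers $a_{T,i}\cdot y^0$ differ by a factor of at least $12/5$. The number of pairs $(T,i)$ is at least $\sum_T(|T|+q+1)/2\ge N(p,q)\ge B$. Take $B$ of the vectors $a_{T,i}$, in decreasing order of $4^i\Gamma^{\nu(T)}$, and let $y=y^0/\|y^0\|_1$. Then
\[
s_B/U\ge\tfrac34\,h^{-2}\,\Gamma^{1-h}/U=2^{-O(h(p+q+1))}=2^{-O(B)}.\qedhere
\]
\end{proof}

For $d$ a power of two, let $H\in\{\pm1\}^{d\times d}$ be the Hadamard matrix, so that $HH^T=H^TH=dI$.

\begin{lem}\label{lem:high}
Let $p_0,q_0,B$ be as in Lemma~\ref{lem:scales}, and let $d=2^{p_0}$. In time polynomial in $d,B,q_0$ we can construct a circuit in dimension at most $4d$ with $dB$ outputs, size at most $2dB$, depth $B$ and height at most $2^{q_0}$ that encodes every string with slack $2^{-O(B)}/\sqrt d$.
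\end{lem}
\begin{proof}
Take $h,U,a_b,y$ from Lemma~\ref{lem:scales}. The argument of the circuit is a point $(z,y')$ in the unit $\ell_1$-ball of $\R^{d+h}$. For each $i\in[d]$ take the tent circuit of $U(Hz)_i$ with scales $a_b\cdot y'$.

To encode a string, set $y'=y/(4\sqrt d)$. The first scale is then at most $U/(4\sqrt d)$, and the last is at least $2^{-O(B)}U/\sqrt d$. Lemma~\ref{lem:tent} gives target values $Y_1,\dots,Y_d$ with $|Y_i|\le U/(2\sqrt d)$. The vector $z=H^TY/(Ud)$ attains them, and $\|z\|_1\le\sqrt d\,\|z\|_2=\|Y\|_2/U\le1/2$. Hence $(z,y')$ lies in the unit ball.
\end{proof}

\subsection{Circuits for low precision}

\Head{A random access code.}
Let $t_1$ be a power of two and let $t_2,t_3\ge1$, where $t_1=1$ or $t_2\ge t_3$. Let $\mathcal I=[t_1]\times[t_2]\times[t_3]$, and let $H$ be the Hadamard matrix of order $t_1$. Let $P\subseteq\{\pm1\}^{\mathcal I}$ consist of the vectors
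\[
(g,i,l)\mapsto H_{hg}\,\omega_i\,\sigma_l\qquad\big(h\in[t_1],\ \omega\in\{\pm1\}^{t_2},\ \sigma\in\{\pm1\}^{t_3}\big).
\]
Thus $|P|\le t_12^{t_2+t_3}$. For $y\in\R^{\mathcal I}$ let $\|y\|_P=\min\{\|z\|_1:\sum_{p\in P}z_p\,p=y\}$. Fix an explicit family $\Theta$ of $|\mathcal I|^{O(1)}$ vectors in $\{\pm1\}^{\mathcal I}$ such that the coordinates of a random member are uniform and 4-wise independent~\cite{ABI}. We write $\theta y$ for the coordinatewise product.

\begin{lem}\label{lem:rac}
For every $y\in[-1,1]^{\mathcal I}$ we have $\Ex_{\theta\in\Theta}\|\theta y\|_P\le3\sqrt{t_1t_2}$.
\end{lem}
\begin{proof}
For $Z\in\R^{t_2\times t_3}$, let $|Z|$ be the largest Euclidean norm of a column. If $|Z|\le1/\sqrt3$, then $Z$ lies in the convex hull of the matrices $\omega\sigma^T$. Indeed, for every matrix $\alpha$ with columns $\alpha_l$, Khintchine's inequality gives
\[
\max_{\omega,\sigma}\langle\alpha,\omega\sigma^T\rangle=\max_\omega\sum_l|\alpha_l\cdot\omega|\ge\sum_l\Ex_\omega|\alpha_l\cdot\omega|\ge\frac1{\sqrt3}\sum_l\|\alpha_l\|_2\ge\langle\alpha,Z\rangle ,
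\]
so no hyperplane separates $Z$ from the hull.

Put $Z_h(i,l)=\frac1{t_1}\sum_gH_{hg}\,(\theta y)(g,i,l)$. Then $(\theta y)(g,i,l)=\sum_hH_{hg}Z_h(i,l)$, and therefore $\|\theta y\|_P\le\sqrt3\sum_h|Z_h|$. If $t_1=1$, then $|Z_1|\le\sqrt{t_2}$ and we are done.

Otherwise $t_3\le t_2$. Fix $h$. By 4-wise independence, each variable $t_1Z_h(i,l)^2$ has mean at most~1 and variance at most~2, and these variables are uncorrelated. So $N_l=\sum_it_1Z_h(i,l)^2$ has mean at most $t_2$ and variance at most $2t_2$. It follows that
\[
t_1\,\Ex|Z_h|^2=\Ex\max_lN_l\le t_2+\Big(\sum_l\operatorname{Var}N_l\Big)^{1/2}\le t_2+\sqrt{2t_2t_3}\le3t_2 .
\]
Hence $\Ex|Z_h|\le\sqrt{3t_2/t_1}$, and summing over $h$ completes the proof.
\end{proof}

We use $2R$ copies of this code. Each position of $\mathcal I$ then holds a word of an error-correcting code, which a circuit decodes by finding the nearest codeword.

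\begin{lem}\label{lem:low}
Let $t_1,t_2,t_3$ be as above, let $R,B\ge1$, and let $j\le t_1t_2t_3RB$. There is a list of circuits, each in dimension at most $4Rt_12^{t_2+t_3}$ and with $j$ outputs, size $j2^{RB}$, depth~$2$ and height $2^{8B}$, such that every string is encoded by one of them with slack $2^{-12B}/(24\sqrt{t_1t_2})$. The list can be constructed in time polynomial in the bounds on dimension and size.
\end{lem}
\begin{proof}
Let $N=16^B$. A word in $\{0,\dots,N-1\}^R$ has at most $2^RN^{R/4}\le N^{R/2}$ words at Hamming distance less than $R/4$. So in time $2^{O(RB)}$ we can greedily find a code $c:\{\pm1\}^{RB}\to\{0,\dots,N-1\}^R$ with minimum distance at least $R/4$.

There is one circuit for each $\theta\in\Theta$. Its argument is $z=(z_{r,p})_{r\in[2R],\,p\in P}$, in the unit $\ell_1$-ball. For $\iota\in\mathcal I$ and $a\in\{\pm1\}^{RB}$ define the linear forms
\[
y_{r,\iota}=\theta_\iota\sum_{p\in P}p_\iota\,z_{r,p},\qquad
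T_{\iota,a}=\sum_{r=1}^R\big(2c(a)_r\,y_{r,\iota}-c(a)_r^2\,y_{R+r,\iota}\big).
\]
The coefficients of $T_{\iota,a}$ are integers of absolute value at most $N^2=2^{8B}$. The outputs are the first $j$ of the functions
\[
f_{\iota,b}=\max_{a:\,a_b=1}T_{\iota,a}-\max_{a:\,a_b=-1}T_{\iota,a}\qquad(\iota\in\mathcal I,\ b\in[RB]).
\]
Each needs two nodes and $2^{RB}$ arcs: one node computes the second maximum, and the other refers to it with sign $-1$.

Given a string $x$, pad it and cut it into blocks $x^\iota\in\{\pm1\}^{RB}$. Consider the target values $y_{r,\iota}=c(x^\iota)_r/N$ and $y_{R+r,\iota}=1/N$, for $r\in[R]$. By Lemma~\ref{lem:rac} and linearity of expectation over the $2R$ copies, for some $\theta$ these values are attained by a vector $z$ with $\|z\|_1\le6R\sqrt{t_1t_2}$. At this point
\[
T_{\iota,a}=\big(\|c(x^\iota)\|_2^2-\|c(x^\iota)-c(a)\|_2^2\big)/N .
\]
So $a=x^\iota$ maximizes $T_{\iota,a}$, and it exceeds all other $a$ by at least $R/(4N)$. Hence $x^\iota_bf_{\iota,b}\ge R/(4N)$. Dividing $z$ by $6R\sqrt{t_1t_2}$ gives slack $1/(24N^3\sqrt{t_1t_2})$.
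\end{proof}

\subsection{The reduction for all parameters}

It remains to check that the three constructions cover the whole range.

\begin{prop}\label{prop:all}
There are an integer $C\geq1$ and a constant $c_1\in(0,1]$ with the following property. Let $j\ge\max\{1,\log m\}$ and $J=Cj\le\min\{m,\ k^2\log(2mW)\}$. Then in time $\poly$ we can construct a list of circuits with $j$ outputs, in dimension at most $k$, such that:
\begin{enumerate}
\item[(i)] each of them satisfies $(2+U/W)(2S+2j)\le m$;
\item[(ii)] every string is encoded by one of them with a slack $\gamma$ such that $\gamma/(2D+4)\ge c_1\min\{1,\rho(J)\}$.
\end{enumerate}
\end{prop}
\begin{proof}
We take $C$ sufficiently large; the constants in $O(\cdot)$ and $\Omega(\cdot)$ do not depend on it. Then $m\ge C$ and $j\ge\log C$ are large as well. Let $K=\lceil\log(2+k/J)\rceil$ and $L=\lceil\log(2+m/J)\rceil$. We have $2\le L\le2j$, $2^L\le6m/J$ and $\rho(J)\le2^{-J/k}\sqrt{KL/J}$. If $J\ge k$, then $K\le2$, and so
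\begin{equation}\label{eq:large}
\rho(J)\le2^{-J/k}\min\big\{1,\sqrt{2L/k}\big\}\qquad(J\ge k).
\end{equation}

\emph{Case 1: $k\le3$.} Use Lemma~\ref{lem:simple} in dimension~2 with $B=j$. Then $S\le2j$ and $U=2^{j+2}$. From $Cj\le9\log(2mW)$ we get $j2^j\le4^j\le\sqrt{2mW}$. So the left side of~(i) is at most $12j+24\sqrt{2m}\le m$. Moreover $\gamma/(2D+4)=2^{-O(j)}\ge2^{-J/3}\ge\rho(J)$ by~\eqref{eq:large}.

\smallskip
\emph{Case 2: $k\ge4$ and $j\ge k\log L$.} Use Lemma~\ref{lem:high}, keeping $j$ of the outputs, with
\[
d=2^{p_0}\in(k/8,\,k/4],\qquad q_0=\lfloor\log(Wm/J)\rfloor,\qquad B=\lceil j/d\rceil\le9j/k .
\]
We check its hypothesis. With $\beta=2mW$ we have
\[
\beta\le4J2^{q_0}\le4k^22^{q_0}\log\beta\le8k^22^{q_0}\sqrt\beta .
\]
Hence $\sqrt\beta\le2^{9+2p_0+q_0}$ and $\log\beta\le18(p_0+q_0+1)$. Therefore
\[
B\le\frac{9k\log\beta}{C}\le\frac{1296\,d\,(p_0+q_0+1)}{C}\le\frac{d\,(p_0+q_0+1)}4 .
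\]
The dimension is at most $4d\le k$. Since $S\le2dB\le4j$ and $U/W\le m/J$, the left side of~(i) is at most $30jm/J\le m$. For~(ii), we have $\gamma/(2D+4)\ge2^{-O(j/k)}/\sqrt k$. The case assumption gives $\sqrt{2L}\le2^{j/k}$, so $\rho(J)\le2^{-(C-1)j/k}/\sqrt k$ by~\eqref{eq:large}. This proves~(ii).

\smallskip
\emph{Case 3: $k\ge4$ and $j<k\log L$.} Let $C_0=10^4$. Note that $k>j/\log(2j)\ge2C_0$. Put
\[
B=\lceil C_0j/k\rceil,\qquad R=\lceil L/(20B)\rceil,\qquad t_3=\lceil K/4\rceil,\qquad t=\lceil j/(t_3RB)\rceil .
\]
If $t\le t_3$, let $t_1=1$ and $t_2=t$. Otherwise let $t_2=t_3$, and let $t_1$ be the least power of two that is at least $t/t_3$. In both cases $t\le t_1t_2\le2t$ and $t_2\le t_3$, and Lemma~\ref{lem:low} applies.

\emph{(Dimension).} We have $RB\le L/20+B\le j/10+j/2+1\le j$, so $Rt\le j/B+R\le2j/B$. Also $2^{t_2+t_3}\le4^{t_3}\le4\sqrt{2+k/j}$, and $j/B\le\min\{j,\,k/C_0\}\le\sqrt{jk/C_0}$. So the dimension is at most
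\[
32Rt\sqrt{2+k/j}\ \le\ 64\,\frac jB\Big(\sqrt2+\sqrt{k/j}\Big)\ \le\ 64k\Big(\frac{\sqrt2}{C_0}+\frac1{\sqrt{C_0}}\Big)\ \le\ k .
\]

\emph{(Size).} Since $B\le C_0\log L+1$, the left side of~(i) is at most
\[
12j\,2^{RB+8B}\le12j\,2^{L/20+9B}\le12j\,2^{L/20+9}L^{9C_0}=O(j2^L)=O(m/C),
\]
which is at most $m$. In particular the construction takes time $\poly$.

\emph{(Slack).} Since $t\le1+80j/(KL)$ and $D=2$, we have
\[
\gamma/(2D+4)=\Omega\big(2^{-12B}\min\{1,\sqrt{KL/j}\}\big).
\]
If $B=1$, this is $\Omega(\min\{1,\rho(J)\})$. If $B>1$, then $C_0j>k$, so $J\ge k$ and $12B\le24C_0j/k\le J/k$. By~\eqref{eq:large}, $\rho(J)\le2^{-J/k}\min\{1,\sqrt{KL/j}\}$, so the bound is $\Omega(\rho(J))$.
\end{proof}

\begin{thm}\label{thm:lower}
There are absolute constants $c,\eps_0>0$ such that the following holds for all $m,W\ge1$, $k\ge2$ and $\eps\in[0,\eps_0]$. Given these parameters and a CNF formula $\varphi$ with $|\varphi|\le c\,\Psi(m,k,W,\eps)$, we can construct deterministically in time $\poly$ a list of games, each with at most $m$ edges, $k$ dimensions and weights in $[-W,W]$, such that:
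\begin{enumerate}
\item if $\varphi$ is unsatisfiable, then $\Win(0)=V$ in every game of the list;
\item if $\varphi$ is satisfiable, then $\Win(-\eps W)=\emptyset$ in some game of the list.
\end{enumerate}
\end{thm}
\begin{proof}
Let $C'=\lceil c_1^{-2}\rceil$, $c=1/(2CC')$ and $\eps_0=c_1/2$. Put $j=|\varphi|$, so that $\varphi$ has at most $j$ variables. If $j<\log m$, decide $\varphi$ by exhaustive search, and output a single loop with all weights $0$ or all weights $-W$.

Otherwise let $J=Cj$. Since $C'J<\Psi$, the integer $C'J$ satisfies none of the conditions in~\eqref{eq:psi}. So Proposition~\ref{prop:all} applies, and~\eqref{eq:reg} gives $\rho(J)\ge\sqrt{C'}\rho(C'J)>\eps/c_1$. Hence $c_1\min\{1,\rho(J)\}>\eps$. Apply Lemma~\ref{lem:game} to each circuit of the list, and repeat a coordinate if the dimension is less than $k$. Item~(i) bounds the number of edges. Assertion~(1) follows from Lemma~\ref{lem:game}(1), and assertion~(2) from item~(ii) and Lemma~\ref{lem:game}(2).
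\end{proof}

To state the consequence for running times, we index the parameters by the size of $\Psi$. The last condition below says only that $2^\Psi$ is superpolynomial in the input size.

\begin{cor}\label{cor:eth}
Assume ETH. Let $(m_i,k_i,W_i,\eps_i)_{i\ge1}$ be parameters, computable in time $2^{o(i)}$, such that $\eps_i\le\eps_0$, $\Psi_i:=\Psi(m_i,k_i,W_i,\eps_i)=\Theta(i)$ and $m_ik_i\log(2W_i)=2^{o(i)}$. Then the gap problem for these parameters cannot be solved in time $2^{o(\Psi_i)}$.
\end{cor}
\begin{proof}
Given $\varphi$, choose $i=O(|\varphi|)$ with $|\varphi|\le c\Psi_i$. Theorem~\ref{thm:lower} and such an algorithm would decide $\varphi$ in time $2^{o(|\varphi|)}$.
\end{proof}

\begin{rem}
The following consequences of ETH already hold for weights in $\{-1,0,1\}$. The choice $m_i=k_i=2^{\lceil\sqrt i\rceil}$ and $\eps_i=\eps_0$ excludes time $m^{o(\log m)}$ for a constant gap. The choice $m_i=i$, $k_i=\Theta(\sqrt{i/\log i})$ and $\eps_i=0$ excludes time $2^{o(m)}$ for the exact problem in that dimension. Finally, Theorem~\ref{thm:lower} with a large fixed $k$ and $m=2^{\lceil|\varphi|/(ck^2)\rceil}$ excludes time $f(k)\cdot m^{o(k^2)}$ for the exact problem. So the quadratic exponent in~\eqref{eq:cv} is necessary.
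\end{rem}

\Head{Concluding remarks.}
Theorems~\ref{thm:upper} and~\ref{thm:lower} show that, under ETH, the exponent of the gap problem is $\Theta(\Psi)$, from constant tolerance down to the exact problem. Three points are not settled here. The constant factor in the exponent is determined only for the dependence on $\eps$ in fixed dimension. The lower bound is proved for $\eps\le\eps_0$, and we have not tried to make $\eps_0$ large. Finally, we measure the graph by its number of edges, so finer bounds in terms of both $n$ and $m$ may hold for dense graphs.

\end{document}
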